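\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sa}{{\mathrm{sa}}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A direct proof of the convergence of random matrix ranges}
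\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerhold and Shalit showed that the matrix ranges of independent Wigner matrices, and of independent Haar unitaries, converge almost surely to the matrix ranges of their free limits.
Their proof rests on the strong convergence theorems of Anderson and of Collins and Male.
This note gives a short proof that uses no strong convergence theorem.
A formula for the support function of a matrix range reduces the problem to the largest eigenvalue of a linear pencil.
For both ensembles, this eigenvalue is then located by applying Markov's inequality to one Gaussian integral.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $T=(T_1,\ldots,T_d)$ be a tuple of operators on a Hilbert space $\cH$, and let $M_n$ be the algebra of complex $n\times n$ matrices.
The $n$th level of the {\em matrix range} \cite{Arv72} of $T$ is the compact convex set
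\[
\cW_n(T)=\bigl\{(\phi(T_1),\ldots,\phi(T_d)) : \phi\colon B(\cH)\to M_n \text{ is unital and completely positive}\bigr\}.
\]
The main results of Gerhold and Shalit \cite[Theorems 3.2 and 3.4]{GS} say that $\cW_n(T^N)\to\cW_n(T)$ in the Hausdorff metric, almost surely and for every $n$, in two situations.
In the first, $T^N$ consists of independent $N\times N$ Wigner matrices with finite fourth moments and $T$ is a free semicircular family.
In the second, $T^N$ consists of independent Haar distributed unitaries and $T$ is a free tuple of Haar unitaries.
We reprove these results as Theorems \ref{thm:wigner} and \ref{thm:haar}.

The proof in \cite{GS} has two parts.
One is a continuity theorem for matrix ranges, based on a quantitative form of the Effros--Winkler separation theorem.
The other is {\em strong convergence}, that is, $\|p(T^N)\|\to\|p(T)\|$ for all $*$-polynomials $p$, which is quoted from Anderson \cite{And13} and from Collins and Male \cite{CM14}.
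Nearly all of the difficulty lies in the quoted part.
Indeed, for unitaries it is equivalent to the conclusion \cite[Theorems 2.3 and 2.4]{GS}.
The purpose of this note is to replace both parts.

In Section \ref{sec:continuity} we compute the support function of $\cW_n(T)$ by the Hahn--Banach theorem.
It follows at once that $\cW_n(T^N)$ converges if the largest eigenvalues of linear pencils of size $n$ converge (Proposition \ref{prop:continuity}).
For a reader who grants the theorems quoted in \cite{GS}, that section is the whole proof.

In Section \ref{sec:outliers} we give a criterion for the convergence of these eigenvalues (Theorem \ref{thm:edge}).
The idea is as follows.
Suppose that a random pencil $H_N$ has a strictly positive limit in distribution, and yet has an eigenvalue below $-\eps$.
Shifting $v$ a distance $t$ along the eigenvector gains a factor $\ex^{N\eps t^2}$ in a suitably restricted integral of $\ex^{-N\langle H_Nv,v\rangle}$.
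The expectation of the integral, however, leaves room only for a factor $\ex^{O(Nt^3)}$.
This is an elementary version of ideas from large deviation theory, and the closest earlier works are those of Guionnet, Husson and Reker \cite{GHR25} and of Austin \cite{Aus25}; see Remark \ref{rem:credit}.

In Section \ref{sec:random} we check the criterion for the two ensembles, using one Laplace transform and one Schur complement for each.
From random matrix theory we take only three textbook facts: convergence of moments (with no rate), the Bai--Yin theorem on the norm of a single Wigner matrix, and the density of a corner of a Haar unitary.

\subsection*{Some definitions and notation}

We write $d_H$ for the Hausdorff metric induced by the norm $\|X\|=\|\sum X_iX_i^*\|^{1/2}$ on $M_n^d$.
Any other norm gives the same notion of convergence.
For tuples $S$ and $T$ on the same space, applying the same map $\phi$ to both gives
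\begin{equation}\label{eq:perturb}
d_H(\cW_n(S),\cW_n(T))\le\sum\|S_i-T_i\|.
\end{equation}
A general tuple can be replaced by the selfadjoint tuple of its real and imaginary parts.

For selfadjoint $x$, the maximum of the spectrum is denoted $\lambda(x)$, and $x>0$ means that $x$ is positive and invertible.
We identify $b\in M_n$ with $b\otimes1$, and put $a\cdot T=\sum a_i\otimes T_i$ for $a\in M_n^d$.
The trace $\Tr$ is not normalized.
The cone $\{\rho\in M_n:\rho>0\}$ is denoted $P_n$, and gradients on it refer to the inner product $\Tr(ab)$ of $(M_n)_\sa$.

In a C*-probability space $(\cA,\tau)$ the state $\tau$ is faithful, so the distribution of a tuple determines its matrix range.
We use the partial traces
\[
\hat\tau=\mathrm{id}\otimes\tau\colon M_n\otimes\cA\to M_n,
\qquad
\hat\tau_N=\mathrm{id}\otimes\tfrac1N\Tr\colon M_n\otimes M_N\to M_n .
\]
Finally, recall {\em Schur's formula}: if $H=\left(\begin{smallmatrix}A&B\\B^*&D\end{smallmatrix}\right)>0$, then the upper left block of $H^{-1}$ is the inverse of $A-BD^{-1}B^*$.

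\section{Support functions of matrix ranges}\label{sec:continuity}

In this section all tuples are selfadjoint.
The support function of $\cW_n(T)$ is
\[
h_T(a)=\max\Bigl\{\sum\Tr(a_i^{\top}X_i):X\in\cW_n(T)\Bigr\},\qquad a\in(M_n)^d_\sa .
\]

\begin{lemma}\label{lem:support}
If $R\ge2n\|a\cdot T\|$, then
\[
h_T(a)=\min\bigl\{\Tr b+n\lambda(a\cdot T-b): b\in(M_n)_\sa,\ \|b\|\le R\bigr\}.
\]
\end{lemma}

\begin{proof}
The formula $\omega(b\otimes x)=\Tr(b^\top\phi(x))$ matches the unital completely positive maps $\phi\colon B(\cH)\to M_n$ with the positive functionals $\omega$ on $M_n\otimes B(\cH)$ that restrict to $\Tr$ on $M_n$ \cite[Theorem 6.1]{Pau02}.
On selfadjoint elements, these $\omega$ are exactly the real linear functionals dominated by the sublinear functional
\[
q(z)=\inf\{\Tr b: b\in(M_n)_\sa,\ b\ge z\}.
\]
Indeed, such an $\omega$ is clearly dominated by $q$, and the converse follows by testing $\omega\le q$ on $z\le0$ and on $z=\pm b$.
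By the Hahn--Banach theorem, $h_T(a)=q(z)$ for $z=a\cdot T$.

For every $b$ we have $b+\lambda(z-b)\ge z$, so $q(z)\le\Tr b+n\lambda(z-b)$.
On the other hand, in the definition of $q(z)$ it suffices to use those $b\ge z$ with $\Tr b\le n\|z\|$.
They satisfy $\lambda(z-b)\le0$, and also $\|b\|\le R$ because $b\ge-\|z\|$.
\end{proof}

\begin{proposition}\label{prop:continuity}
Let $T,T^1,T^2,\ldots$ be selfadjoint $d$-tuples with $\sup_N\|T^N\|<\infty$.
If
\begin{equation}\label{eq:edges}
\lambda(a\cdot T^N-b)\xrightarrow{N\to\infty}\lambda(a\cdot T-b)
\end{equation}
for all $(a,b)$ in a dense subset of $(M_n)_\sa^{d+1}$, then $d_H(\cW_n(T^N),\cW_n(T))\to0$.
\end{proposition}

\begin{proof}
The functions of $(a,b)$ in \eqref{eq:edges} have a common Lipschitz constant, so they converge uniformly on bounded sets.
By Lemma \ref{lem:support}, $h_{T^N}\to h_T$ uniformly on the unit ball.
For compact convex sets, this is equivalent to convergence in the Hausdorff metric.
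\end{proof}

\begin{remark}
The identity $h_T(a)=q(a\cdot T)$ is a form of semidefinite duality, familiar in quantum information theory \cite{KRS09}.
The remaining assertions of the continuity theorem \cite[Theorem 2.3]{GS} are not needed below, but they also follow quickly.
Every vector of $\bC^n\otimes\cH$ lies in $\bC^n\otimes\cK$ for some subspace $\cK$ of dimension at most $n$.
Hence $\lambda(a\cdot T-b)=\max_{X\in\cW_n(T)}\lambda(a\cdot X-b)$, which gives the converse of the proposition.
Next, \eqref{eq:edges} for all $n$ amounts to convergence of the norms of all linear pencils, since $\|x\|=\lambda\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, and $\lambda(x)=\|x+r\|-r$ when $x=x^*$ and $r\ge\|x\|$.
Lastly, strong convergence passes to matrix coefficients for the usual reason: along every subsequence, it embeds $C^*(1,T)$ in $\prod C^*(1,T^N)/\bigoplus C^*(1,T^N)$, and embeddings of C*-algebras are completely isometric.
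\end{remark}

\section{The largest eigenvalue of a random pencil}\label{sec:outliers}

Fix $n$.
We write a vector of $\bC^n\otimes\bC^N$ as $v=\sum_{j=1}^Nv_j\otimes e_j$ with $v_j\in\bC^n$, and define
\[
\rho(v)=\sum_jv_jv_j^*,
\qquad
\Delta(v)=\sum_{j,k}\|v_j\|^2\|v_k\|^2\min\bigl(1,\sqrt N\|v_j\|\|v_k\|\bigr).
\]
Thus $\langle bv,v\rangle=\Tr(b\rho(v))$ for $b\in M_n$.
The quantity $\Delta(v)$ is small when $v$ is spread over many coordinates, and it is needed only for Wigner matrices with non-Gaussian entries.
We let $dv$ be $(N/\pi)^{nN}$ times Lebesgue measure, so that
\begin{equation}\label{eq:gauss}
\int\ex^{-N\langle Kv,v\rangle}\,dv=\frac1{\det K}\qquad\text{for }0<K\in M_n\otimes M_N.
\end{equation}
We begin by recording how a small shift affects a Gaussian vector.

\begin{lemma}\label{lem:gauss}
For every $\eps>0$ there is a constant $L=L(n,\eps)$ with the following property.
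Let $0<t<1$, let $w$ be a unit vector, let $K\ge\eps$, and let $\gamma$ be a random vector with law $(\det K)\,\ex^{-N\langle Kv,v\rangle}dv$.
If $N\ge N_0(n,\eps,t)$, then with probability at least $2/3$,
\[
\|\rho(\gamma+tw)-\hat\tau_N(K^{-1})\|\le2t^2\quad\text{and}\quad\Delta(\gamma+tw)\le Lt^3 .
\]
\end{lemma}

\begin{proof}
Put $v=\gamma+tw$.
The covariance of $\gamma$ is $\Sigma=K^{-1}/N\le1/(\eps N)$, so $\bE\rho(\gamma)=\hat\tau_N(K^{-1})$.
For every contraction $a\in M_n$,
\[
\operatorname{Var}\langle a\gamma,\gamma\rangle=\Tr(a\Sigma a^*\Sigma)\le\frac n{\eps^2N},
\qquad
\bE|\langle a\gamma,w\rangle|^2\le\frac1{\eps N}.
\]
Hence the entries of $\rho(v)-\hat\tau_N(K^{-1})-t^2\rho(w)$ are $O(N^{-1/2})$ in $L^2$.
Since $\|\rho(w)\|\le1$, the first inequality holds with probability tending to $1$, uniformly in $K$ and $w$.

Next, $\bE\|\gamma_j\|^3\le(\bE\|\gamma_j\|^4)^{3/4}\le2(n/\eps N)^{3/2}$.
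So with probability at least $3/4$ we have $\sum\|\gamma_j\|^3\le L_0N^{-1/2}$, where $L_0=8(n/\eps)^{3/2}$.
On this event, the set $J=\{j:\|\gamma_j\|\ge t\|w_j\|\}$ satisfies
\[
\sum_{j\in J}\|v_j\|^3\le8L_0N^{-1/2},\qquad\sum_{j\notin J}\|v_j\|^2\le4t^2,\qquad\sum_{j\notin J}\|v_j\|^3\le8t^3 .
\]
Bound the minimum in $\Delta(v)$ by its first argument if $j,k\notin J$, and by its second argument otherwise.
This gives $\Delta(v)\le16t^4+128L_0(L_0N^{-1/2}+t^3)$, so $L=17+128L_0$ will do.
\end{proof}

The hypotheses of the next theorem are convergence of moments, a bound on the Laplace transform of a single quadratic form, and a Dyson equation that ties this bound to the limit.

\begin{theorem}\label{thm:edge}
Let $Y_N\in M_n\otimes M_N$ be random and selfadjoint, and let $y\in M_n\otimes\cA$ be selfadjoint.
Let $\Phi\colon P_n\to\bR$ be a smooth function with $\Phi(\rho)\to0$ as $\rho\to0$.
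Assume the following.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item\label{it:moments} Almost surely, $\sup_N\|Y_N\|<\infty$ and $\hat\tau_N((b-Y_N)^k)\to\hat\tau((b-y)^k)$ for all $b\in(M_n)_\sa$ and $k\ge1$.
\item\label{it:laplace} There is a constant $C\geq0$ such that, uniformly for $\rho(v)$ in compact subsets of $P_n$,
\[
\frac1N\log\bE\,\ex^{N\langle Y_Nv,v\rangle}\le\Phi(\rho(v))+C\Delta(v)+o(1).
\]
\item\label{it:dyson} If $b\in(M_n)_\sa$ and $b-y>0$, then $g=\hat\tau((b-y)^{-1})$ satisfies $b=g^{-1}+\nabla\Phi(g)$.
\end{enumerate}
Then, for every $b\in(M_n)_\sa$, we have $\lambda(Y_N-b)\to\lambda(y-b)$ almost surely.
\end{theorem}

\begin{proof}
Put $H_N=b-Y_N$ and $H=b-y$.
By \ref{it:moments} and polynomial approximation, almost surely
\begin{equation}\label{eq:weak}
\hat\tau_N(f(H_N))\to\hat\tau(f(H))\quad\text{for all continuous }f\colon\bR\to\bR .
\end{equation}
Since $\hat\tau$ is faithful, every open interval that meets the spectrum of $H$ eventually meets that of $H_N$.
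Thus $\liminf\lambda(Y_N-b)\ge\lambda(y-b)$.
For the upper bound we may add scalars to $b$, so it suffices to prove the following: {\em if $H\ge\eps>0$, then almost surely $H_N>-\eps$ for all large $N$.}

Assume that $H\ge\eps$, and put $g=\hat\tau(H^{-1})\in P_n$.
We first note that
\begin{equation}\label{eq:det}
F:=\Phi(g)-\Tr(bg)+n+\log\det g=-\Tr\hat\tau(\log H).
\end{equation}
To see this, replace $b$ by $b+r$ with $r\ge0$, and let $H$ and $g$ vary accordingly.
By \ref{it:dyson}, the expression defining $F$ is stationary in $g$, so both sides have derivative $-\Tr g$ with respect to $r$.
As $r\to\infty$ we have $rg\to1$, so both sides are $-n\log r+o(1)$.
Therefore they are equal.

Let $L$ be as in Lemma \ref{lem:gauss}.
For $0<t<1$ with $6t^2\le\|g^{-1}\|^{-1}$, define a nonrandom set $S_N$ and a random integral $Z_N$ by
\[
S_N=\{v:\|\rho(v)-g\|\le3t^2,\ \Delta(v)\le Lt^3\},
\qquad
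Z_N=\int_{S_N}\ex^{-N\langle H_Nv,v\rangle}\,dv .
\]

We bound $Z_N$ from above through its expectation.
By \ref{it:dyson}, the function $\Phi(\rho)-\Tr(b\rho)$ has gradient $-g^{-1}$ at $g$, and on $S_N$ its first order Taylor expansion has error $O(t^4)$.
So \ref{it:laplace} gives, uniformly for $v\in S_N$,
\[
\frac1N\log\bE\,\ex^{-N\langle H_Nv,v\rangle}
\le\Phi(g)-\Tr(bg)+n-\langle g^{-1}v,v\rangle+C_1t^3+o(1),
\]
where $C_1$ does not depend on $t$ or $N$.
Integrating, and using \eqref{eq:gauss} with $K=g^{-1}\otimes1$, we get $\bE Z_N\le\ex^{N(F+C_1t^3+o(1))}$.
Now fix $t$ so small that $C_1t<\eps$.
By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\frac1N\log Z_N\le F+C_1t^3<F+\eps t^2 .
\end{equation}

Fix an outcome for which \eqref{eq:weak} and \eqref{eq:upper} hold.
Assume for contradiction that, for infinitely many $N$, the matrix $H_N$ has a unit eigenvector $w$ with eigenvalue $\mu\le-\eps$.
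Define $K_N=\max(H_N,\eps)$ by functional calculus.
Since $\max(H,\eps)=H$, it follows from \eqref{eq:weak} and \eqref{eq:det} that
\[
\hat\tau_N(K_N^{-1})\to g
\quad\text{and}\quad
\frac1N\log\det K_N\to-F.
\]
Let $\gamma$ be the Gaussian vector of Lemma \ref{lem:gauss} for $K=K_N$, and put $v=\gamma+tw$.
For large $N$, the lemma shows that $v\in S_N$ with probability at least $2/3$.
By symmetry, $\re\langle\gamma,w\rangle\ge0$ with probability $1/2$.
So both hold with probability at least $1/6$, and then
\[
\langle H_Nv,v\rangle
=\langle H_N\gamma,\gamma\rangle+\mu\bigl(2t\re\langle\gamma,w\rangle+t^2\bigr)
\le\langle K_N\gamma,\gamma\rangle-\eps t^2 .
\]
Substituting $v=\gamma+tw$ in $Z_N$ and keeping only these $\gamma$, we find that
\[
Z_N\ge\frac{\ex^{N\eps t^2}}{6\det K_N}=\ex^{N(F+\eps t^2+o(1))}
\]
for infinitely many $N$.
This contradicts \eqref{eq:upper}.
\end{proof}

\begin{remark}\label{rem:credit}
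Comparing a spherical integral with its expectation is the method by which Guionnet and Husson \cite{GH20} study large deviations of the largest eigenvalue.
Condition \ref{it:dyson} is a matrix form of the link between such integrals and the $R$-transform \cite{GM05}.
Guionnet, Husson and Reker \cite{GHR25} apply the method to Gaussian pencils.
The matrix $\rho(v)$, the Gaussian case of \ref{it:laplace}, and the perturbation of $g$ by a multiple of $\rho(w)$ all appear in their paper, which takes the convergence of the largest eigenvalue as a known input.
For Haar unitaries, Austin \cite{Aus25} derives strong convergence from first moment calculations, within an extensive theory of annealed entropy.
He too adds a small multiple of a given positive definite function to the typical one, and the determinants in \eqref{eq:Psi} below occur in his entropy formulas.
What Theorem \ref{thm:edge} adds is that a first order expansion at $g$ suffices.
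No large deviation principle has to be proved and no rate function has to be analyzed.
Moreover, the slack between $t^2$ and $t^3$ absorbs non-Gaussian entries, with no information on the eigenvector $w$.
\end{remark}

\section{Random matrix ranges}\label{sec:random}

Suppose that $T^N$ are random selfadjoint tuples which, almost surely, are bounded and converge in distribution to $T$.
Then $Y_N=a\cdot T^N$ and $y=a\cdot T$ satisfy condition \ref{it:moments} of Theorem \ref{thm:edge}.
Proposition \ref{prop:continuity} needs only countably many pairs $(a,b)$.
So to prove that $\cW_n(T^N)\to\cW_n(T)$ almost surely, it is enough to find, for each $a$, a function $\Phi$ as in Theorem \ref{thm:edge} that satisfies \ref{it:laplace} and \ref{it:dyson}.

Let $\xi$ and $\eta$ be centered real random variables with $\bE\xi^2=1$.
Take an infinite array of independent variables, consisting of copies $\xi_{ijk},\xi'_{ijk}$ of $\xi$ and copies $\eta_{ij}$ of $\eta$.
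The associated {\em Wigner ensemble} $X^N=(X_1^N,\ldots,X_d^N)$ consists of the selfadjoint matrices with entries
\[
(X_i^N)_{jk}=\frac{\xi_{ijk}+\mathrm i\,\xi'_{ijk}}{\sqrt{2N}}\quad(j<k\le N),
\qquad
(X_i^N)_{jj}=\frac{\eta_{ij}}{\sqrt N}\quad(j\le N).
\]
The use of one array for all $N$ is discussed in Remark \ref{rem:coupling}.

We work with the standard models of the limits \cite{VDN92}.
A {\em free semicircular family} is given by $s_i=\ell_i+\ell_i^*$, where $\ell_1,\ldots,\ell_d$ are the left creation operators on the full Fock space $\cF$ over $\bC^d$, and $\tau$ is the state of the vacuum vector $\Omega$.
A {\em free tuple of Haar unitaries} is given by the left translations $u_1,\ldots,u_d$ on $\ell^2(\bF_d)$ by the generators $x_1,\ldots,x_d$ of the free group, and $\tau$ is the tracial state of the vector $\delta_1$.

These are the three facts that we quote.
\begin{enumerate}[label={\textup{(F\arabic*)}}]
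\item\label{f:free} {\em Asymptotic freeness} (\cite{Voi91,Dyk93}; see \cite[Theorems 5.4.2 and 5.4.10]{AGZ10}).
If $\xi$ and $\eta$ are bounded, then almost surely $\frac1N\Tr p(X^N)\to\tau(p(s))$ for all $*$-polynomials $p$.
The same holds for independent Haar distributed unitaries, with $u$ in place of $s$.
\item\label{f:baiyin} {\em The Bai--Yin theorem} (\cite{BY88}; see \cite[Theorem 5.1]{BS10}).
If one matrix $X^N_1$ is built as above from centered $\xi$ and $\eta$ with finite fourth moments, where $\xi$ may have any variance $\sigma^2\geq0$, then $\|X_1^N\|\to2\sigma$ almost surely.
We use only the upper bound, and any constant in place of $2$ would do.
\item\label{f:corner} {\em Corners of Haar unitaries} (\cite{Col05}; see also \cite[Chapter 2]{Mec19}).
For $N\ge2n$, the upper left $n\times n$ corner of an $N\times N$ Haar unitary has density $\kappa_N\det(1-z^*z)^{N-2n}$ on $\{z\in M_n:\|z\|<1\}$, where $\kappa_N$ is a normalizing constant.
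\end{enumerate}

\begin{theorem}\label{thm:wigner}
Let $X^N$ be a Wigner ensemble whose entries have finite fourth moments, and let $s$ be a free semicircular $d$-tuple.
Then, almost surely,
\[
\lim_{N\to\infty}d_H\bigl(\cW_n(X^N),\cW_n(s)\bigr)=0\quad\text{for all }n.
\]
\end{theorem}

\begin{proof}
We first truncate, as in \cite[Section 2.2]{And13}.
Let $\tilde\xi$ be $\xi1_{\{|\xi|\le R\}}$, centered and rescaled to variance one, so that $\|\xi-\tilde\xi\|_{L^2}\to0$ as $R\to\infty$.
Apply this operation to all $\xi_{ijk}$ and $\xi'_{ijk}$ and delete the diagonal, to obtain a Wigner ensemble $\tilde X^N$.
By \ref{f:baiyin}, $\limsup_N\|X_i^N-\tilde X_i^N\|\le2\|\xi-\tilde\xi\|_{L^2}$ almost surely.
In view of \eqref{eq:perturb}, we may therefore assume that $\xi$ is bounded and $\eta=0$.
Then, by \ref{f:free} and \ref{f:baiyin}, $X^N$ is almost surely bounded and converges in distribution to $s$.
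Fix $a\in(M_n)^d_\sa$, let $Y_N=a\cdot X^N$ and $y=a\cdot s$, and take
\[
\Phi(\rho)=\frac12\sum_i\Tr(a_i\rho a_i\rho),\qquad\text{so that}\qquad\nabla\Phi(\rho)=\sum_ia_i\rho a_i .
\]

To check \ref{it:laplace}, put $m_{ijk}=v_j^*a_iv_k$.
Then
\[
N\langle Y_Nv,v\rangle=\sqrt{2N}\sum_i\sum_{j<k}\bigl(\xi_{ijk}\re m_{ijk}-\xi'_{ijk}\im m_{ijk}\bigr).
\]
There is a constant $C_0$ such that $\log\bE\,\ex^{\theta\xi}\le\theta^2/2+C_0\theta^2\min(1,|\theta|)$ for all real $\theta$.
This is Taylor's theorem for $|\theta|\le1$, and it follows from the boundedness of $\xi$ for $|\theta|>1$.
By independence and the bound $|m_{ijk}|\le\|a_i\|\|v_j\|\|v_k\|$,
\[
\frac1N\log\bE\,\ex^{N\langle Y_Nv,v\rangle}
\le\frac12\sum_i\sum_{j,k}|m_{ijk}|^2+C\Delta(v)=\Phi(\rho(v))+C\Delta(v).
\]

Condition \ref{it:dyson} is the usual matrix Dyson equation (compare \cite{Leh99,HT05}), and we recall its proof.
Let $H=b-y>0$, and decompose $\cF=\bC\Omega\oplus\bigoplus_i(\cF\otimes e_i)$.
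The block of $H$ at $\Omega$ is $b$.
The compression of $H$ to the remaining summands is a direct sum of $d$ copies of $H$, and $\Omega$ is linked only to the vacuum vectors $e_i$ of these copies, by the blocks $-a_i$.
Schur's formula gives $g^{-1}=b-\sum a_iga_i$, as required.
\end{proof}

\begin{remark}\label{rem:coupling}
The definition in \cite{GS} does not say how matrices of different sizes are coupled.
The theorem of \cite{And13} invoked there assumes a single array, as we have done, and some such assumption is necessary.
Indeed, if the $X^N$ are independent and $\bE\xi^6=\infty$, then $\sum_NN^2\,\mathbb P(|\xi|>R\sqrt N)=\infty$ for all $R$, so the entries of $X^N$, and hence the sets $\cW_1(X^N)$, are almost surely unbounded.

Theorem \ref{thm:wigner} gives convergence in probability for every coupling.
The proof also gives almost sure convergence for every coupling in which the largest entry of $X^N$ tends to $0$ almost surely, which is automatic when $\bE\xi^6<\infty$.
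Only the upper bound in \ref{f:baiyin} has to be checked, with some absolute constant $C$ in place of $2$.
The diagonal is negligible.
An off-diagonal entry exceeds $N^{-1/8}$ in modulus with probability $O(N^{-3/2})$, so the probability that some row has five such entries is also $O(N^{-3/2})$.
Thus these entries eventually form a matrix whose norm is at most four times the largest entry.
The remaining entries form a matrix whose expectation has norm $o(1)$.
After centering, its norm exceeds $C\sigma+\delta$ with probability $O(N\ex^{-c\delta^2N^{1/4}})$, by \cite[Corollary 3.12 and Remark 3.13]{BvH16} applied to the symmetric dilations of the real and imaginary parts of its upper triangle.
This is summable in $N$.
\end{remark}

We now turn to unitaries, for which the coupling plays no role.

\begin{theorem}\label{thm:haar}
Let $U^N=(U_1^N,\ldots,U_d^N)$ consist of independent Haar distributed $N\times N$ unitaries, and let $u$ be a free $d$-tuple of Haar unitaries.
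Then, almost surely,
\[
\lim_{N\to\infty}d_H\bigl(\cW_n(U^N),\cW_n(u)\bigr)=0\quad\text{for all }n.
\]
\end{theorem}

\begin{proof}
The real and imaginary parts of $U^N$ are bounded, and they converge in distribution by \ref{f:free}.
The pencils to be considered have the form
\[
Y_N=\sum_i\bigl(a_i\otimes U_i^N+a_i^*\otimes(U_i^{N})^*\bigr),\qquad y=\sum_i(a_i\otimes u_i+a_i^*\otimes u_i^*),\qquad a_i\in M_n .
\]

We begin by constructing $\Phi$.
For $a,c\in M_n$ and $\rho\in P_n$, put
\begin{equation}\label{eq:Psi}
\Gamma(\rho,c)=\begin{pmatrix}\rho&c\\c^*&\rho\end{pmatrix},
\qquad
\Psi_a(\rho,c)=2\re\Tr(ac)+\log\det\Gamma(\rho,c)-2\log\det\rho .
\end{equation}
Here $\Psi_a$ is defined where $\Gamma(\rho,c)>0$, that is, for $c=\rho^{1/2}z\rho^{1/2}$ with $\|z\|<1$, and there it equals $2\re\Tr(ac)+\log\det(1-z^*z)$.
As a function of $c$, it tends to $-\infty$ at the boundary of this bounded convex domain, and its Hessian is negative definite because that of $\log\det$ is.
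It therefore has a unique critical point, which is its maximizer and which depends smoothly on $\rho$ by the implicit function theorem.
So $\Phi_a(\rho)=\max_c\Psi_a(\rho,c)$ is smooth, and $0\le\Phi_a(\rho)\le2n\|a\|\|\rho\|$.
We take $\Phi=\sum_i\Phi_{a_i}$.

Since $d\log\det\Gamma=\Tr(\Gamma^{-1}d\Gamma)$, a point $c$ is the maximizer if and only if
\begin{equation}\label{eq:critical}
\Gamma(\rho,c)^{-1}=\begin{pmatrix}p&-a^*\\-a&q\end{pmatrix}\quad\text{for some }p,q\in M_n .
\end{equation}
In that case $\Gamma^{-1}\Gamma=1$ gives $p\rho=1+a^*c^*$ and $q\rho=1+ac$.
As $\Psi_a$ is stationary in $c$, we obtain
\begin{equation}\label{eq:gradient}
\nabla\Phi_a(\rho)=p+q-2\rho^{-1}=(ac+a^*c^*)\rho^{-1}.
\end{equation}

To check \ref{it:laplace}, let $\rho=\rho(v)>0$, and write the $n\times N$ matrix with columns $v_j$ as $\rho^{1/2}W$, where $WW^*=1$.
For a Haar unitary $U$ we have $\langle(a\otimes U)v,v\rangle=\Tr(ac)$, where $c=\rho^{1/2}z\rho^{1/2}$ and $z=WU^\top W^*$.
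By invariance of Haar measure, $z$ has the law in \ref{f:corner}.
Hence
\[
\bE\,\ex^{2N\re\Tr(ac)}
=\kappa_N\int_{\|z\|<1}\ex^{(N-2n)\Psi_a(\rho,c)+4n\re\Tr(ac)}\,dz
\le\kappa_N\,\ex^{N\Phi_a(\rho)+O(1)},
\]
uniformly for bounded $\rho$.
Moreover, $\kappa_N^{-1/N}\to\sup_{\|z\|<1}\det(1-z^*z)=1$, because $L^p$ norms converge to the $L^\infty$ norm.
Multiplying over the independent matrices $U_i^N$ gives \ref{it:laplace} with $C=0$.

To check \ref{it:dyson}, let $H=b-y>0$, and view $H$ and $H^{-1}$ as matrices indexed by $\bF_d$ with entries in $M_n$.
Put $g=\hat\tau(H^{-1})$ and $c_i=\hat\tau(H^{-1}(1\otimes u_i))$.
Since $\tau$ is a trace, the compression of $H^{-1}$ to the indices $\{1,x_i\}$ is $\Gamma(g,c_i)$.
By Schur's formula,
\[
\Gamma(g,c_i)^{-1}=\begin{pmatrix}b&-a_i^*\\-a_i&b\end{pmatrix}-BD^{-1}B^*,
\]
where $D$ is the compression of $H$ to the other indices.
Now $H$ links only neighbors in the Cayley tree, and removing the edge $\{1,x_i\}$ cuts the tree into two parts.
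Both $B$ and $D$ respect this splitting, so $BD^{-1}B^*$ is block diagonal.
Thus $(a_i,g,c_i)$ satisfies \eqref{eq:critical}, and \eqref{eq:gradient} yields
\[
1=\hat\tau(HH^{-1})=bg-\sum_i(a_ic_i+a_i^*c_i^*)=\bigl(b-\nabla\Phi(g)\bigr)g .
\]
This is \ref{it:dyson}, and the proof is complete.
\end{proof}

\begin{remark}
Since the work of Haagerup and Thorbj{\o}rnsen \cite{HT05}, on which \cite{And13} and \cite{CM14} build, several other routes to \eqref{eq:edges} have been found.
The polynomial method \cite{CGVvH} treats the Gaussian and Haar ensembles by combining $1/N$ expansions of expected traces with inequalities for polynomials.
The interpolation method \cite{CGP22,BBvH23} treats Gaussian matrices, and a separate universality theorem \cite{BrvH24} extends it to other entries.
Collins and Yamagishi \cite{CY26} bound the largest eigenvalue by Gaussian comparison for GUE pencils with positive semidefinite coefficients; see also the preprint \cite{Sto26} on Gaussian pencils.
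Most of these works give quantitative bounds, which we do not, and we do not recover Anderson's theorem for nonlinear polynomials.
Matrix ranges require neither.
In return, one argument covers both ensembles, and it needs no expansion or rate for the moments.
\end{remark}

\begin{thebibliography}{99}

\bibitem{And13}
G.~W. Anderson, \emph{Convergence of the largest singular value of a polynomial in independent Wigner matrices}, Ann. Probab. \textbf{41} (2013), 2103--2181.

\bibitem{AGZ10}
G.~W. Anderson, A.~Guionnet, and O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem{Arv72}
W.~Arveson, \emph{Subalgebras of $C^*$-algebras. II}, Acta Math. \textbf{128} (1972), 271--308.

\bibitem{Aus25}
T.~Austin, \emph{Annealed almost periodic entropy}, arXiv:2507.08909.

\bibitem{BS10}
Z.~D. Bai and J.~W. Silverstein, \emph{Spectral analysis of large dimensional random matrices}, 2nd ed., Springer, 2010.

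\bibitem{BY88}
Z.~D. Bai and Y.~Q. Yin, \emph{Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix}, Ann. Probab. \textbf{16} (1988), 1729--1741.

\bibitem{BBvH23}
A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. \textbf{234} (2023), 419--487.

\bibitem{BvH16}
A.~S. Bandeira and R.~van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. \textbf{44} (2016), 2479--2506.

\bibitem{BrvH24}
T.~Brailovskaya and R.~van Handel, \emph{Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. \textbf{34} (2024), 1734--1838.

\bibitem{CGVvH}
C.-F. Chen, J.~Garza-Vargas, and R.~van Handel, \emph{A new approach to strong convergence II. The classical ensembles}, arXiv:2412.00593.

\bibitem{Col05}
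B.~Collins, \emph{Product of random projections, Jacobi ensembles and universality problems arising from free probability}, Probab. Theory Related Fields \textbf{133} (2005), 315--344.

\bibitem{CGP22}
B.~Collins, A.~Guionnet, and F.~Parraud, \emph{On the operator norm of non-commutative polynomials in deterministic matrices and iid GUE matrices}, Camb. J. Math. \textbf{10} (2022), 195--260.

\bibitem{CM14}
B.~Collins and C.~Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 147--163.

\bibitem{CY26}
B.~Collins and Y.~Yamagishi, \emph{A Sudakov--Fernique proof of Lehner-type edge bounds for matrix-valued GUE sums}, arXiv:2606.21137.

\bibitem{Dyk93}
K.~Dykema, \emph{On certain free product factors via an extended matrix model}, J. Funct. Anal. \textbf{112} (1993), 31--60.

\bibitem{GS}
M.~Gerhold and O.~M. Shalit, \emph{On the matrix range of random matrices}, arXiv:1911.12102.

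\bibitem{GH20}
A.~Guionnet and J.~Husson, \emph{Large deviations for the largest eigenvalue of Rademacher matrices}, Ann. Probab. \textbf{48} (2020), 1436--1465.

\bibitem{GHR25}
A.~Guionnet, J.~Husson, and J.~Reker, \emph{LDP for the largest eigenvalue of Kronecker random matrices}, arXiv:2512.15953.

\bibitem{GM05}
A.~Guionnet and M.~Ma\"{\i}da, \emph{A Fourier view on the $R$-transform and related asymptotics of spherical integrals}, J. Funct. Anal. \textbf{222} (2005), 435--490.

\bibitem{HT05}
U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. (2) \textbf{162} (2005), 711--775.

\bibitem{KRS09}
R.~K\"onig, R.~Renner, and C.~Schaffner, \emph{The operational meaning of min- and max-entropy}, IEEE Trans. Inform. Theory \textbf{55} (2009), 4337--4347.

\bibitem{Leh99}
F.~Lehner, \emph{Computing norms of free operators with matrix coefficients}, Amer. J. Math. \textbf{121} (1999), 453--486.

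\bibitem{Mec19}
E.~S. Meckes, \emph{The random matrix theory of the classical compact groups}, Cambridge University Press, 2019.

\bibitem{Pau02}
V.~Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{Sto26}
M.~Stojnic, \emph{Proving Lehner's formulas via RDT -- indefinite and asymmetric scenarios}, arXiv:2608.18990.

\bibitem{Voi91}
D.~Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. \textbf{104} (1991), 201--220.

\bibitem{VDN92}
D.~V. Voiculescu, K.~J. Dykema, and A.~Nica, \emph{Free random variables}, CRM Monograph Series, vol.~1, American Mathematical Society, 1992.

\end{thebibliography}

\end{document}
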